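\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{microtype}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\dist}[2]{\|#1-#2\|}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{theorem}[lemma]{Theorem}

\title{\Large Simpler Topological Approximations by Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \v{C}ech filtration records the shape of a Euclidean point set at all
scales, but it is usually too large to construct. Choudhary, Kerber and
Raghvendra showed that for $n$ points in $\R^d$, with $d$ constant, it can be
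$(1+\eps)$-approximated by a simplicial tower of size
$n\left(\frac1\eps\right)^{O(d)}$, whatever the spread of the points.
We give a short proof of their theorem, including its time and space bounds
and its dependence on~$d$. At each scale we split the input into clusters
that are far apart, replace each tiny cluster by one vertex, and cover the
others by a triangulated grid. Rounding the coordinates connects consecutive
scales, and two straight-line homotopies prove the approximation guarantee.
\end{abstract}

\section{Introduction}
\label{section:introduction}

\paragraph{Context and Motivation.}
Let $P$ be a set of $n$ points in $\R^d$, and let $\B(\alpha)$ be the union
of the closed balls of radius $\alpha$ around them. As $\alpha$ grows,
components of $\B(\alpha)$ merge, and holes open and close. The
\emph{persistence diagram} lists the lifetimes of these features. It can be
computed from the \emph{\v{C}ech filtration}, whose simplices are the sets of
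balls with a common point. That filtration has $\Theta(n^{k+1})$ simplices
up to a fixed dimension $k$, so one looks for smaller objects with almost the
same diagram.

\paragraph{Problem statement and prior work.}
How small can a $(1+\eps)$-approximation of the \v{C}ech filtration be, and
how fast can it be built? Sheehy's sparsification of Rips
filtrations~\cite{sheehy-rips} and its
relatives~\cite{bs,cjs,dfw,ks} thin out the input as the scale increases,
and give $k$-skeleta of size $n(1/\eps)^{O(dk)}$. Size linear in $n$ can also
be reached through meshing~\cite{hmos} or weighted Delaunay
complexes~\cite{sheehy-delaunay}. Schemes based on lattices are developed
in~\cite{thesis,ckr-permutahedron,ckr-shifted}.

Choudhary, Kerber and Raghvendra~\cite{ckr} removed $k$ from the exponent of
$1/\eps$. Their main theorem says that for each $\eps\in(0,1]$ there is a
simplicial tower that $(1+\eps)$-approximates the \v{C}ech filtration and
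whose $k$-skeleton has size at most
\begin{equation}
\label{eq:old}
S=n\left(\frac1\eps\right)^{O(d)}2^{O(d\log d+dk)}
\end{equation}
and can be computed in time $2^{O(d)}n\log n+O(S)$ and space $O(S)$.

They cover the balls by small cubes and take the nerve. Most of their work
goes into making the size independent of the \emph{spread}, the ratio of the
largest to the smallest distance in $P$. To this end, each ball pauses its
growth while it meets nothing new. The resulting union of balls is compared
with $\B(\alpha)$ through a second such union. It is compared with a union of
cubes of mixed sizes through a deformation retraction, for which a
construction by a generalized gradient flow is sketched. One more auxiliary
filtration relates the cubes to the tower of their nerves. We are not aware of
another proof of the theorem.

\paragraph{Our contribution.}
We prove the same statement with \eqref{eq:old} replaced by
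\begin{equation}
\label{eq:new}
S=n\,2^{O(d)}\,(k+1)^d\left(\frac1\eps\right)^{d+1}\log\frac2\eps ;
\end{equation}
see Theorems~\ref{theorem:interleaving}, \ref{theorem:size}
and~\ref{theorem:time}. This implies \eqref{eq:old}, because $k+1\le2^k$.
Our complexes have dimension at most $d$, so the entire tower has size
$n(1/\eps)^{O(d)}2^{O(d\log d)}$, a bound that is announced without proof
in~\cite{ckr}. The algorithm is deterministic.

Two changes make the proof short. First, we do not pause any balls. A tiny
cluster far from all other points is represented by a single vertex, which a
tower carries along at no cost. Every scale then needs only one radius and
one grid, and no retraction between unions of balls is required. Second, we
triangulate the grid instead of taking a nerve. The complex then lies in
$\R^d$, where we compare it directly with $\B(\alpha)$ by moving points along
segments. No intermediate filtration appears.

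We keep three ideas from~\cite{ckr}: a grid of resolution about $\eps\alpha$
at scale $\alpha$, a sandwich between unions of balls, and the use of a
well-separated pair decomposition to decide where the grid is needed.
Constant separation is enough for us. Maps that snap one grid to the next
appear in~\cite{ckr,ckr-shifted}. Contracting very short edges and ignoring
very long ones is a familiar way to remove the spread from geometric
algorithms~\cite{ehs,hm}. The triangulation is that of
Freudenthal~\cite{freudenthal}, which has been used to approximate persistence
on a fixed grid, for example in~\cite{rs}. It is an affine image of the
Delaunay triangulation of the permutahedral lattice, the lattice that
\cite{ckr} proposes for the announced bound.

\paragraph{Outline of the paper.}
Section~\ref{section:preliminaries} fixes the terminology and states the
standard results that we use. Section~\ref{section:scheme} contains the
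construction and the whole proof. Section~\ref{section:conclusion} has some
closing remarks.

\section{Preliminaries}
\label{section:preliminaries}

We write $B(p,r)$ for the closed Euclidean ball with center $p$ and radius $r$,
and $H$ for homology over a fixed field. Homotopic maps, written $f\simeq g$,
induce the same map in homology. For a geometric simplicial complex $K$, we
identify a simplex with the convex hull of its vertices, write $|K|$ for the
union of all simplices, and extend simplicial maps affinely over each simplex.

\subparagraph*{Simplicial towers}
A \emph{tower} is a sequence of simplicial complexes, attached to increasing
scales, with a simplicial map from each complex to the next. It is regarded as
constant from one of its scales until the next. Its \emph{size} counts the
simplices of the first complex and, in every later complex, the simplices
outside the image of the preceding map. Restricting to simplices of dimension
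at most $k$ gives the \emph{$k$-skeleton}, which determines the homology in
degrees below $k$. As in~\cite{ckr}, \emph{computing} a tower means listing,
scale by scale, the identifications of two vertices (\emph{contractions}) and
the additions of simplices that produce it. We work on a real RAM with floor,
logarithm and exponential.

\subparagraph*{Interleavings}
The homology of a tower or of a filtration is a \emph{persistence module}: a
family of vector spaces $(V_\alpha)_{\alpha\ge0}$ with compatible linear
\emph{structure maps} $V_\alpha\to V_\beta$ for $\alpha\le\beta$. Modules $V$
and $W$ are \emph{(strongly) $c$-interleaved} if there are linear maps
$\gamma_\alpha:V_\alpha\to W_{c\alpha}$ and
$\eta_\alpha:W_\alpha\to V_{c\alpha}$ that commute with the structure maps and
for which $\eta_{c\alpha}\gamma_\alpha$ and $\gamma_{c\alpha}\eta_\alpha$ are
structure maps. This is the meaning of \emph{$c$-approximation}, here and
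in~\cite{ckr}. It places the persistence diagrams, drawn on logarithmic axes,
within bottleneck distance $\log c$~\cite{ccggo}. The following theorem lets us
work with $\B(\alpha)$ throughout.

\begin{theorem}[persistent nerve theorem~\cite{bkrr,co}]
\label{theorem:nerve}
The persistence module of the \v{C}ech filtration of $P$ is isomorphic to
$(H(\B(\alpha)))_{\alpha\ge0}$.
\end{theorem}

\subparagraph*{The Freudenthal triangulation}
Order $\R^d$ coordinatewise, let $\one=(1,\dots,1)$, and let $h>0$. The subsets
of $h\Z^d$ that can be listed as
\begin{equation}
\label{eq:chain}
v_0\le v_1\le\dots\le v_k\le v_0+h\one
\end{equation}
are the simplices of a triangulation of $\R^d$~\cite{freudenthal,kuhn}. Each
of them has diameter at most $h\sqrt d$.

\subparagraph*{Well-separated pairs}
A \emph{$\frac14$-well-separated pair decomposition} of $P$ is a list of pairs
$\{U,V\}$ of disjoint non-empty subsets of $P$ with two properties. The
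diameters of $U$ and $V$ are at most a quarter of the distance between $U$
and $V$, and any two distinct points of $P$ lie on opposite sides of some pair.

\begin{theorem}[\cite{ck,hp}]
\label{theorem:wspd}
Such a decomposition with $2^{O(d)}n$ pairs, together with one point from each
side of each pair, can be computed in time $2^{O(d)}n\log n$ and space
$2^{O(d)}n$.\footnote{The same bounds are used in~\cite{ckr}. The factor
exponential in $d$ counts interior-disjoint cubes of side $\ell$ in a ball of
radius $O(\ell\sqrt d)$. It is often estimated by $d^{O(d)}$, but it is
$2^{O(d)}$, since a ball of radius $\sqrt d$ has volume at most
$(2\pi e)^{d/2}$.}
\end{theorem}

Join the two chosen points of each pair by an \emph{edge}, and let $E$ be the
set of these $2^{O(d)}n$ edges. For any distinct $p,q\in P$ there is then an
edge $ab\in E$ with
\begin{equation}
\label{eq:edge}
\dist pa,\ \dist qb\le\tfrac14\dist pq,
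\qquad\text{and hence}\qquad
\tfrac12\dist pq\le\dist ab\le\tfrac32\dist pq .
\end{equation}
We use no other property of $E$.

\section{A rounding scheme}
\label{section:scheme}

Fix $\eps\in(0,1]$ and set $\delta:=\eps/5$. For each \emph{level} $i\in\Z$,
let
\[
\alpha_i:=(1+\eps)^i,\qquad \B_i:=\B(\alpha_i),\qquad
h_i:=\delta\alpha_i/\sqrt d .
\]
Let $T_i$ be the Freudenthal triangulation of $h_i\Z^d$, and let
$\rho_i(x):=h_i\lfloor x/h_i\rfloor$ round every coordinate down to this grid.
The simplices of $T_i$ have diameter at most $\delta\alpha_i$, and $\rho_i$
moves each point by at most $\delta\alpha_i$.

\begin{lemma}[Rounding lemma]
\label{lemma:rounding}
The map $\rho_{i+1}$ sends the vertex set of a simplex of $T_i$ to the vertex
set of a simplex of $T_{i+1}$.
\end{lemma}

\begin{proof}
The map preserves the coordinatewise order, and
$v_k\le v_0+h_i\one\le v_0+h_{i+1}\one$ implies
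$\rho_{i+1}(v_k)\le\rho_{i+1}(v_0)+h_{i+1}\one$. So the rounded vertices
satisfy~\eqref{eq:chain}.
\end{proof}

\subsection{Active and idle clusters}

The \emph{clusters} of level $i$ are the connected components of the graph on
$P$ formed by the edges of $E$ of length at most $6\alpha_i$. An edge is
\emph{active} at level $i$ if its length lies in
$[\delta\alpha_i,6\alpha_i]$. The endpoints of active edges are the
\emph{active points}, and they form the set $A_i$. A cluster is \emph{active}
if it contains an active point, and \emph{idle} otherwise.

\begin{lemma}[Cluster lemma]
\label{lemma:cluster}
At every level $i$:
\begin{enumerate}[label=(\alph*),nosep]
\item points in different clusters are more than $4\alpha_i$ apart;
\item every point of an active cluster is within $2\delta\alpha_i$ of an
active point of that cluster;
\item every idle cluster has diameter at most $2\delta\alpha_i$.
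\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the usual induction for spanners~\cite{ck-spanner}. We show that
points $p,q\in P$ with $\dist pq\le4\alpha_i$ share a cluster, by induction on
their distance. For $p\ne q$, the edge $ab$ from~\eqref{eq:edge} has length at
most $6\alpha_i$. By induction, $p$ shares a cluster with $a$, and $q$ with $b$.

For (b) and (c), let $p$ be a point of a cluster $Q$, and put
$N:=P\cap B(p,2\delta\alpha_i)$. By (a), $N\subseteq Q$. Both parts follow once
we show that $N=Q$ whenever $N$ contains no active point.

So assume that $N$ has no active point and that $N\neq P$. Let $q$ be a point
of $P\setminus N$ nearest to $p$, and take $ab$ from~\eqref{eq:edge}. The point
$a$ is nearer to $p$ than $q$ is, so $a\in N$ and $ab$ is not active. Since
$\dist ab\ge\frac12\dist pq>\delta\alpha_i$, this forces
$\dist ab>6\alpha_i$, and therefore $\dist pq>4\alpha_i$. Every edge leaving
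$N$ is thus longer than $(4-2\delta)\alpha_i>\delta\alpha_i$. Not being active,
it is longer than $6\alpha_i$. Hence $N=Q$.
\end{proof}

\subsection{Approximation complex}

For a cluster $Q$, let $c(Q)$ be its first point in the input order. The
complex $\X_i$ consists of
\begin{itemize}
\item the \emph{grid simplices}: for each $a\in A_i$, all simplices of $T_i$
contained in $B(a,(1+3\delta)\alpha_i)$;
\item the \emph{idle vertices}: the point $c(Q)$ for each idle cluster $Q$ of
level $i$.
\end{itemize}
In the first case we call $a$ an \emph{owner} of the simplex; there may be
several. An idle vertex is its own owner. By Lemma~\ref{lemma:cluster}(a), no
idle vertex lies in a grid simplex, so $\X_i$ is a geometric complex in $\R^d$.

Lemma~\ref{lemma:cluster}(b) and the bound $\delta\alpha_i$ on the diameter of
a simplex show that
\begin{equation}
\label{eq:cover}
\text{if $p$ lies in an active cluster, every simplex of $T_i$ that meets
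$B(p,\alpha_i)$ is in $\X_i$.}
\end{equation}
We can therefore define $f_i:\B_i\to|\X_i|$ as follows. For $p$ in a cluster
$Q$ and $x\in B(p,\alpha_i)$, let
\[
f_i(x):=\begin{cases}
x&\text{if $Q$ is active,}\\
c(Q)&\text{if $Q$ is idle.}
\end{cases}
\]
This map is well defined and continuous, because the closed balls of different
clusters are disjoint.

\subsection{Connecting the scales}

Let $\sigma\in\X_i$ have owner $p$. Since $\alpha_{i+1}\le2\alpha_i$, we have
$(1+3\delta)\alpha_i+\delta\alpha_{i+1}\le(1+5\delta)\alpha_i=\alpha_{i+1}$.
Consequently,
\begin{equation}
\label{eq:ball}
\text{the vertices of $\sigma$ and their images under $\rho_{i+1}$ all lie in
$B(p,\alpha_{i+1})$.}
\end{equation}
In particular there is an inclusion $j_i:|\X_i|\to\B_{i+1}$, and for each
vertex $v$ of $\X_i$ we may set
\[
g_i(v):=f_{i+1}(\rho_{i+1}(v)).
\]

\begin{lemma}[Homotopy sandwich lemma]
\label{lemma:sandwich}
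The map $g_i$ is a simplicial map $\X_i\to\X_{i+1}$. In the sequence
\[
\B_i\xrightarrow{\ f_i\ }|\X_i|\xrightarrow{\ j_i\ }\B_{i+1}
\xrightarrow{\ f_{i+1}\ }|\X_{i+1}|,
\]
the map $j_if_i$ is homotopic to the inclusion, and $f_{i+1}j_i\simeq g_i$.
\end{lemma}

\begin{proof}
Let $\bar\rho:|\X_i|\to\R^d$ agree with $\rho_{i+1}$ on the vertices and be
affine on each simplex. Take $\sigma\in\X_i$ with owner $p$, and let $Q$ be the
cluster of $p$ at level $i+1$. Then $\bar\rho(\sigma)$ is a simplex of
$T_{i+1}$: this is Lemma~\ref{lemma:rounding} for a grid simplex, and it is
trivial for an idle vertex. By~\eqref{eq:ball}, $\bar\rho(\sigma)$ lies in
$B(p,\alpha_{i+1})$, where $f_{i+1}$ is the identity or constant. Hence
\begin{equation}
\label{eq:g}
g_i(\sigma)=\begin{cases}
\bar\rho(\sigma)&\text{if $Q$ is active,}\\
c(Q)&\text{if $Q$ is idle.}
\end{cases}
\end{equation}
This is a simplex of $\X_{i+1}$, by~\eqref{eq:cover} in the first case. So
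$g_i$ is simplicial, and $g_i=f_{i+1}\bar\rho$ on $|\X_i|$.

For $x\in\sigma$, the segment from $x$ to $\bar\rho(x)$ lies in
$B(p,\alpha_{i+1})$, again by~\eqref{eq:ball}. Thus $j_i\simeq\bar\rho$ as maps
into $\B_{i+1}$, and $f_{i+1}j_i\simeq g_i$.

Finally, let $x\in B(p,\alpha_i)$ for some $p\in P$. By
Lemma~\ref{lemma:cluster}(c), $f_i(x)$ lies in the same ball. Moving $x$ along
the segment to $f_i(x)$ is a homotopy from the inclusion to $j_if_i$.
\end{proof}

At all sufficiently low levels the clusters are idle singletons, so $\X_i=P$
and the maps $f_i$, $j_i$, $g_i$ fix $P$. At all sufficiently high levels $P$
is one idle cluster and $\X_i$ is a point. The maps $g_i$ therefore form a
tower that starts with $P$ and changes finitely often. We write $\X(0):=P$,
and $\X(\alpha):=\X_i$ for $\alpha\in[\alpha_i,\alpha_{i+1})$.

\begin{theorem}
\label{theorem:interleaving}
The module $(H(\X(\alpha)))_{\alpha\ge0}$ is $(1+\eps)$-interleaved with the
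persistence module of the \v{C}ech filtration of $P$.
\end{theorem}

\begin{proof}
By Theorem~\ref{theorem:nerve}, it suffices to compare $\X$ with $\B$. For
$\alpha\in[\alpha_i,\alpha_{i+1})$, let $\gamma_\alpha$ and $\eta_\alpha$ be
induced by
\[
\B(\alpha)\subseteq\B_{i+1}\xrightarrow{\ f_{i+1}\ }|\X((1+\eps)\alpha)|
\qquad\text{and}\qquad
|\X(\alpha)|\xrightarrow{\ j_i\ }\B_{i+1}\subseteq\B((1+\eps)\alpha).
\]
For $\alpha=0$, use the identity of $P$. Write $\inc$ for the inclusions
between unions of balls. In homology, Lemma~\ref{lemma:sandwich} gives
$g_if_i=f_{i+1}\,\inc$ and $j_{i+1}g_i=\inc\,j_i$, so $\gamma$ and $\eta$
commute with the structure maps. It also gives $j_{i+1}f_{i+1}=\inc$ and
$f_{i+2}\,\inc\,j_i=g_{i+1}g_i$, so both composites are structure maps.
\end{proof}

\subsection{Size and computation}

Since $\dim\X_i\le d$, we may assume $k\le d$. Let $m_i$ be the number of
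active edges at level $i$, so that $|A_i|\le2m_i$. An edge of length $\ell$ is
active only if $\alpha_i\in[\ell/6,5\ell/\eps]$. Therefore
\begin{equation}
\label{eq:sum}
\sum_i m_i\le|E|\left(1+\log_{1+\eps}\frac{30}{\eps}\right)
\le n\,2^{O(d)}\,\frac1\eps\log\frac2\eps .
\end{equation}

\begin{lemma}
\label{lemma:count}
A point $a\in A_i$ owns at most $M:=(55(k+1)/\eps)^d$ simplices of $\X_i$ of
dimension at most $k$. They can be listed in time $O(d^2M)$.
\end{lemma}

\begin{proof}
Write such a simplex as in~\eqref{eq:chain}, repeating vertices if necessary.
Then $v_0=\rho_i(a)+h_iz$ for some $z\in\Z^d$, and
\[
\|z\|_1\le\sqrt d\,\|z\|\le\sqrt d\,(1+4\delta)\alpha_i/h_i\le 9d/\eps .
\]
There are at most
$2^d\binom{\lfloor9d/\eps\rfloor+d}{d}\le(20e/\eps)^d\le(55/\eps)^d$ integer
vectors with $\|z\|_1\le9d/\eps$. Along $v_0,\dots,v_k$, each coordinate
increases at one of the $k$ steps or not at all, which leaves $(k+1)^d$
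choices for the other vertices. To list the simplices, run through all these
candidates and test their vertices against the ball.
\end{proof}

\begin{theorem}
\label{theorem:size}
The $k$-skeleton of the tower has size at most
\[
S=n\,2^{O(d)}\,(k+1)^d\left(\frac1\eps\right)^{d+1}\log\frac2\eps .
\]
\end{theorem}

\begin{proof}
Every cluster of level $i$ contains an owner of a vertex of $\X_i$: an idle
cluster contains its idle vertex, and an active point $a$ owns $\rho_i(a)$.
Clusters only merge as the level increases. So by~\eqref{eq:g}, every idle
vertex of $\X_{i+1}$ is in the image of $g_i$. Apart from the $n$ initial
vertices, only grid simplices contribute to the size, and there are at most
$2M\sum_im_i$ of them. Now apply~\eqref{eq:sum}.
\end{proof}

The algorithm builds the grid simplices of each level from scratch and leaves
most idle vertices untouched. To justify this, let $Q$ be an idle cluster of
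level $i$ that avoids $A_{i+1}$. An edge leaving $Q$ is longer than
$6\alpha_i\ge\delta\alpha_{i+1}$ and is not active at level $i+1$, so it is
longer than $6\alpha_{i+1}$. Thus $Q$ is still an idle cluster at level $i+1$,
and by~\eqref{eq:g} the only preimage of $c(Q)$ under $g_i$ is $c(Q)$ itself.
In particular, nothing changes from level $i$ to level $i+1$ if
$m_i=m_{i+1}=0$.

We compute $E$, sort it by length, and output the vertices $P$. We then sweep
the levels upwards. The active edges form a window in the sorted list, and when
$m_i=m_{i+1}=0$ we jump to the step in which the next edge becomes active.
Each point stores the label of its cluster, and each idle cluster stores its
vertex. A step from level $i$ to level $i+1$ works as follows.
\begin{enumerate}
\item Collect the grid simplices in the $k$-skeleton of $\X_i$, kept from the
previous step with one owner each, and the vertices of the idle clusters of
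level $i$ that meet $A_{i+1}$. Call these simplices \emph{old}.
\item Merge clusters along the newly active edges and mark the clusters that
meet $A_{i+1}$. Find the images of the old simplices by~\eqref{eq:g}.
\item List the grid simplices in the $k$-skeleton of $\X_{i+1}$, possibly with
repetitions, by Lemma~\ref{lemma:count}. Call them \emph{new}.
\item Group equal simplices among the images and the new simplices. Contract
old vertices that have the same image. Then add, in order of dimension, one
copy of each new simplex that is not an image.
\end{enumerate}
The contractions turn the $k$-skeleton of $\X_i$ into its image under $g_i$,
and the additions complete this image to the $k$-skeleton of $\X_{i+1}$.

\begin{theorem}
\label{theorem:time}
With $S$ as in Theorem~\ref{theorem:size}, the $k$-skeleton of the tower can be
computed deterministically in time $2^{O(d)}n\log n+O(S)$ and space $O(S)$.
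\end{theorem}

\begin{proof}
Computing and sorting $E$ takes time $2^{O(d)}n\log n$ and space $2^{O(d)}n$.
When two clusters merge we relabel the smaller one, at a total cost of
$O(n\log n)$. By~\eqref{eq:sum}, it suffices to do the rest of each step in
time $O(d^2M(m_i+m_{i+1}))$, which also bounds the space used by the step.
A step handles $O(M(m_i+m_{i+1}))$ simplices with $O(d^2)$ coordinates each,
so only the grouping needs an argument.

First distribute the simplices by the cluster of their owner at level $i+1$,
where an image uses the owner of the old simplex. Each simplex lies within
$2\alpha_{i+1}$ of this owner, so Lemma~\ref{lemma:cluster}(a) shows that equal
simplices go to the same cluster. In an idle cluster they all coincide.

Consider an active cluster with $t$ active points. Any two of them are joined
by a path whose edges have length at most $6\alpha_{i+1}$. Replace each inner
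point of the path by an active point using Lemma~\ref{lemma:cluster}(b), and
remove loops. This leaves at most $t-1$ segments, each of length at most
$(6+4\delta)\alpha_{i+1}\le7\alpha_{i+1}$. All vertices assigned to the cluster
are within $2\alpha_{i+1}$ of one of its active points, and hence within
$7t\alpha_{i+1}$ of each other. Taking one of them as the origin and $h_{i+1}$
as the unit, their coordinates are integers of absolute value at most
$35t\sqrt d/\eps\le tM$. Write each simplex as the increasing list of its
distinct vertices. Radix sort then groups $s$ such simplices in time
$O(d^2(s+tM))$. Summing over the active clusters gives the required bound.
\end{proof}

\section{Conclusion}
\label{section:conclusion}

Theorems~\ref{theorem:interleaving}, \ref{theorem:size}
and~\ref{theorem:time} together give the main theorem of~\cite{ckr}. The
spread disappears because of the cluster lemma. At any scale, an input point
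is either close to an endpoint of an active edge, which pays for the grid
around it, or belongs to a tiny isolated cluster, which needs no grid.

Like the construction in~\cite{ckr}, ours is a tower rather than a filtration.
That paper also announces a filtration of flag complexes of the same size. We
have not treated this extension, and we do not claim that our complexes are
flag complexes. Our algorithm also rebuilds the grid at every level, which
accounts for the factor $\frac1\eps\log\frac2\eps$ in~\eqref{eq:new}. Sharing
grids between levels may reduce this factor, at the price of more bookkeeping.

\end{document}
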